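\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sS}{\mathsf S}
\newcommand{\sO}{\mathsf O}
\newcommand{\sD}{\mathsf D}
\newcommand{\sB}{\mathsf B}
\newcommand{\sF}{\mathsf F}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title[Singular values over finite fields]{The singular value decomposition over finite fields for orthogonal and symplectic groups}
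\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guralnick classified and counted the orbits of $\GU_m(q)\times\GU_n(q)$ on $m\times n$ matrices. We count the orbits of $G(V)\times G(W)$ on $V\otimes W$ for every pair of finite orthogonal or symplectic groups, in all dimensions and all characteristics. The generating functions are explicit infinite products, or in one case a sum of four products. As in the unitary case, the number of nilpotent orbits does not depend on $q$ (of a given parity), with exactly one exception: two orthogonal groups in characteristic $2$. In characteristic $2$, where the known canonical forms do not apply, we also give a complete set of invariants. The count uses Hall--Littlewood functions and the Askey--Wilson integral.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A real matrix can be made diagonal by multiplying it on each side by an orthogonal matrix, and its singular values label its orbit. One can ask for the orbits of other pairs of classical groups, and over other fields. Guralnick \cite{Gu} answered this for $\GU_m(q)\times\GU_n(q)$. A matrix $A$ splits into an invertible part and a part on which $A^*A$ is nilpotent. The invertible orbits correspond to conjugacy classes of a general linear group over $\FF_q$, and the nilpotent orbits are given by a list that does not depend on $q$. Together these give the number of orbits.

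In this paper we treat the orthogonal and symplectic groups. In characteristic other than $2$, Meleiro, Sergeichuk, Solovera and Zaidan \cite{MSSZ} reduced the classification to that of symmetric and Hermitian forms, by the method of \cite{Se}. Our formulas for odd $q$ could presumably be extracted from their work. For the action of a single group, Fulman, Guralnick and Stong \cite{FGS} recently counted the orbits on the Lie algebra in all characteristics. T\'oth and Z\'abr\'adi \cite{TZ} described the orbits of an orthogonal group on symmetric matrices for $q$ odd. Bounds for the number of orbits on tuples of vectors are in \cite{GLT}.

The main new case is characteristic $2$, where we know of no earlier classification or count when a quadratic form is involved. The proof in \cite{Gu} passes to the quiver representation $(A,A^*)$ and uses the connectedness of its stabilizer. In characteristic $2$ the adjoint $A^*$ does not see the quadratic forms, and we will find that the nilpotent orbits come in families. So we count the orbits without listing them.

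We need some notation. A \emph{space} is a nondegenerate symplectic space or a nonsingular quadratic space over $\FF_q$. Let $G(V)$ be the full isometry group of $V$, and let $\rk V$ be the rank of its bilinear form. Thus $\rk V=\dim V$, except that $\rk V=\dim V-1$ when $q$ is even and $\dim V$ is odd. Let $n(V,W)$ be the number of orbits of $G(V)\times G(W)$ on $V\otimes W$. If $\rk V=\dim V$, we identify $V\otimes W$ with $\Hom(V,W)$. We group the spaces into four families:
\begin{itemize}
\item $\sS$ has one symplectic space of each even dimension;
\item $\sO$ has one space from each isometry class of quadratic spaces with nondegenerate bilinear form;
\item $\sD$ consists of the even dimensional members of $\sO$, each counted with the sign given by its type (the zero space has type $+$);
\item $\sB$, for $q$ even, has one quadratic space of each odd dimension.
\end{itemize}
For two families put
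\[
N_{\sF\sF'}=\sum_{V\in\sF,\ W\in\sF'}\pm\, n(V,W)\,x^{\rk V}y^{\rk W},
\]
where the sign is the product of the signs of $V$ and $W$. These series determine every $n(V,W)$. Indeed, in even dimension the quadratic space of type $\pm$ is $(\sO\pm\sD)/2$. If $q$ and the dimension are odd, the two members of $\sO$ have the same group.

Throughout, $X=x^2$, $Y=y^2$, $u=xy$, $U=u^2$, and
\[
(a_1,\dots,a_r;Z)=\prod_{j=1}^r\prod_{i\ge0}(1-a_jZ^i).
\]
Set
\[
F_{++}=\frac1{(X,Y,qU;U)},\qquad F_{+-}=\frac1{(X,YU,U,qU^2;U^2)},\qquad F_{--}=\frac1{(qU;U)},
\]
and $F_{-+}(x,y)=F_{+-}(y,x)$.

\begin{theorem}\label{t:odd}
For every $q$ we have $N_{\sS\sS}=F_{++}$, $N_{\sS\sD}=F_{+-}$ and $N_{\sD\sD}=F_{--}$. Put $\theta(x)=(-x,-U/x;U)$ and $E(s)=(s;s^2)/(qs;s^2)$. If $q$ is odd, then
\begin{gather*}
N_{\sO\sS}=F_{++}\,\theta(x)^2,\qquad N_{\sO\sD}=F_{+-}\,\theta(x)^2E(U)^2,\\
N_{\sO\sO}=F_{++}\,\theta(x)^2\theta(y)^2E(u)^2.
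\end{gather*}
\end{theorem}

For the main result we need the products
\[
R(x)=\frac{(-X,-U^2/X;U^2)}{(U;U^2)(qU;U)},\quad I(Z)=\frac{(Z;Z^2)}{(q^2Z;Z^2)},\quad J(s)=\frac1{(-s,qs,-qs^2;s^2)},
\]
and the series
\[
R_2=R(x)^2\,\frac{J(u)^2+J(-u)^2}{2}+\frac xy\,R(y)^2\,\frac{J(u)^2-J(-u)^2}{2}.
\]

\begin{theorem}\label{t:even}
Let $q$ be even. Then
\begin{enumerate}
\item $N_{\sO\sS}=N_{\sS\sB}=F_{++}\,R(x)$;
\item $N_{\sO\sO}=F_{++}\,R(x)R(y)\,I(U)^2$ and $N_{\sB\sB}=qN_{\sO\sO}$;
\item $N_{\sO\sD}=F_{+-}\,R(x)\,I(U^2)$;
\item $N_{\sD\sB}=F_{-+}\,R(x)\,J(U)$;
\item $N_{\sO\sB}=F_{++}\,R_2$.
\end{enumerate}
\end{theorem}

Up to interchanging $V$ and $W$, the two theorems cover every pair of families.

If both bilinear forms are nondegenerate, then $A\colon V\to W$ has an adjoint $A^*$, and we call $A$ \emph{nilpotent} if $A^*A$ is nilpotent. Define $N^{\inv}$ and $N^{\nil}$ in the same way as $N$, counting only the orbits of invertible and of nilpotent maps. Put
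\[
C(Z)=\frac{(Z;Z)}{(qZ;Z)},\qquad L(Z)=\frac{(qZ;Z)^2}{(Z,q^2Z;Z)}.
\]
Recall that $C$ is the generating function for the number of conjugacy classes of $\GL_n(q)$.

\begin{theorem}\label{t:inv}
For any two of the families $\sS,\sO,\sD$ we have $N=N^{\inv}N^{\nil}$. Moreover:
\begin{enumerate}
\item $N^{\inv}_{\sS\sS}=N^{\inv}_{\sD\sD}=C(U)$ and $N^{\inv}_{\sS\sD}=C(U^2)$.
\item If $q$ is odd, then $N^{\inv}_{\sO\sS}=C(U)$, $N^{\inv}_{\sO\sD}=C(U^2)E(U)^2$ and $N^{\inv}_{\sO\sO}=C(U)E(u)^2$.
\item If $q$ is even, then $N^{\inv}_{\sO\sS}=C(U)^2$, $N^{\inv}_{\sO\sD}=C(U)C(U^2)L(U^2)$ and $N^{\inv}_{\sO\sO}=C(U)^3L(U)^2$.
\end{enumerate}
\end{theorem}

This tells us exactly when Guralnick's theorem on nilpotent orbits has an analog.

\begin{cor}\label{c:nil}
Let $V$ and $W$ be nonzero spaces with nondegenerate bilinear forms.
\begin{enumerate}
\item If $q$ is odd, or if one of the spaces is symplectic, then the number of nilpotent orbits depends only on the dimensions, the types and the parity of $q$. It is obtained by putting $q=1$ in the polynomial that gives $n(V,W)$.
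\item If $q$ is even and both spaces are quadratic, then there are at least $q$ nilpotent orbits.
\end{enumerate}
\end{cor}

Finally, we decide when two maps lie in the same orbit in characteristic $2$. Let $T=A\oplus A^*$, acting on $V\perp W$. Let each of $v_1,v_2$ range over one of $V,W$. A \emph{test form} is a finite sum
\[
\Psi_A(v_1,v_2)=\sum_{n\ge0}\bigl(\alpha_nQ(T^nv_1)+\beta_n(T^nv_1,v_2)+\gamma_nQ(T^nv_2)\bigr)
\]
with coefficients in $\FF_q$. Here $Q$ denotes the given quadratic forms, and a term involving $Q$ is omitted if its argument lies in a symplectic space.

\begin{theorem}\label{t:class}
Let $q$ be even and let $V,W$ have even dimension. Then $A,A'\in\Hom(V,W)$ lie in the same orbit if and only if, for every test form $\Psi$, the quadratic forms $\Psi_A$ and $\Psi_{A'}$ are isometric.
\end{theorem}

We prove a more general statement that also covers odd dimensions. It gives complete invariants, but we do not obtain a list of normal forms.

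Several of the ideas come from elsewhere. Combining Burnside's Lemma with sums over partitions is how Hua \cite{Hua} counted quiver representations. We evaluate our sums with two identities of Warnaar \cite{W1,W2}. The computation resembles those for free boundary Schur and Hall--Littlewood processes \cite{BBNV,HW}, and inserting a Macdonald operator to obtain moments follows \cite{BC}. Gauss sums have long been used to classify quadratic forms over dyadic rings and on finite abelian groups \cite{OM,KK,DM}, and Theorem \ref{t:class} is in that tradition.

Sections \ref{s:cycle} and \ref{s:HL} collect what we need about cycle indices and symmetric functions. Section \ref{s:sums} evaluates the sums, and Section \ref{s:orbits} counts the orbits. Theorem \ref{t:class} is proved in Section \ref{s:inv}. We close with some examples and remarks.

\section{Cycle Indices}\label{s:cycle}

Put $t=1/q$ and $(a;t)_m=\prod_{i=0}^{m-1}(1-at^i)$. A partition $\lambda$ has conjugate $\lambda'$, multiplicities $m_i$, and $l(\lambda)$ parts, of which $o(\lambda)$ are odd. Write
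\[
(\lambda'|\mu')=\sum_i\lambda_i'\mu_i',\qquad b_\lambda(t)=\prod_i(t;t)_{m_i},\qquad c_\lambda(q)=q^{(\lambda'|\lambda')}b_\lambda(1/q).
\]
Define three weights $w_+,w_-,w_\circ$ by the formula
\[
\frac{t^{((\lambda'|\lambda')+\gamma\,o(\lambda))/2}}{\prod_i(t^2;t^2)_{\lfloor m_i/2\rfloor}},
\]
with the following conventions:
\begin{itemize}
\item for $w_+$, take $\gamma=1$ and require the odd parts to have even multiplicity;
\item for $w_-$, take $\gamma=0$ and require all parts to have even multiplicity;
\item for $w_\circ$, take $\gamma=-1$ and require the even parts to have even multiplicity.
\end{itemize}
A weight is $0$ if its requirement fails.

The rational canonical form of $g\in\GL(V)$ assigns a partition $\lambda_f$ to each monic irreducible polynomial $f\ne T$ in $\FF_q[T]$. Let $f^*$ be the monic polynomial whose roots are the inverses of those of $f$. The \emph{sign} $\sigma$ of a family is $-1$ for $\sD$ and $+1$ for the others.

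The next result is the cycle index of these groups. For $q$ odd it comes from Wall's centralizer orders \cite{Wa}; see \cite{Fu}. For $q$ even it is due to Fulman and Guralnick \cite{FG} for $\sS$, and to Fulman, Saxl and Tiep \cite[\S4]{FST} for $\sO$ and $\sD$.

\begin{lemma}\label{l:cycle}
Let $\sF$ be $\sS$, $\sO$ or $\sD$, and fix a rational canonical form $(\lambda_f)$. Take the proportion of elements of $G(V)$ having this form, and sum it with signs over $V\in\sF$. The result is $0$ unless $\lambda_f=\lambda_{f^*}$ for all $f$. In that case it is the product of the following factors, where $\lambda=\lambda_f$:
\begin{enumerate}
\item $1/c_\lambda(q^d)$ for each pair $\{f,f^*\}$ with $f\ne f^*$ of degree $d$;
\item $(-\sigma)^{|\lambda|}/c_\lambda(-q^d)$ for each $f=f^*$ of degree $2d$;
\item for each $f\in\{T-1,T+1\}$, the factor $w_+(\lambda)$ for $\sS$, the factor $w_-(\lambda)$ for $\sD$, and for $\sO$ the factor $w_\circ(\lambda)$ if $q$ is odd and $q^{l(\lambda)}w_+(\lambda)$ if $q$ is even.
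\end{enumerate}
\end{lemma}

Now let $W\in\sB$, and let $\overline W$ be its quotient by the radical of the bilinear form. Recall that $G(W)\to\Sp(\overline W)$ is an isomorphism.

\begin{lemma}\label{l:B}
If $h\in G(W)$, then $W\cong\overline W\oplus\FF_q$ as $\langle h\rangle$-modules, with trivial action on $\FF_q$.
\end{lemma}

\begin{proof}
Restriction of $Q$ gives an equivariant bijection from the complements of the radical to the quadratic forms on $\overline W$ that polarize to its symplectic form. Every element of $\Sp(\overline W)$ fixes such a form \cite[\S2.1]{FST}.
\end{proof}

\section{Hall--Littlewood Functions}\label{s:HL}

In this section and the next, $q$ is an indeterminate and coefficients lie in $\QQ(q^{1/2})$. For a series $f$, let $f_{[n]}$ be the result of raising $q^{1/2}$ and all other variables to the $n$th power. Signs and other constants are left alone. Put
\[
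\Exp[f]=\exp\sum_{n\ge1}f_{[n]}/n.
\]
For example, $\Exp[a/(1-Z)]=1/(a;Z)$ if $a$ and $Z$ are monomials.

Let $P_\lambda$ be the Hall--Littlewood function with parameter $t$ in variables $a_1,a_2,\dots$, and let $p_n$ be the power sums \cite[Ch.~III]{Mac}. A tilde refers to a second set of variables. We use the scalar product with $\langle P_\lambda,P_\mu\rangle=\delta_{\lambda\mu}/b_\lambda(t)$. It satisfies
\begin{equation}\label{e:repr}
\Bigl\langle\exp\sum_n\frac{1-t^n}{n}\xi_np_n,\ f\Bigr\rangle=f|_{p_n=\xi_n}.
\end{equation}

We handle all maps and invertible maps together, using a switch $\nu\in\{1,0\}$. Put $k_1(\lambda,\mu)=q^{(\lambda'|\mu')}$ and $k_0(\lambda,\mu)=\delta_{\lambda\mu}c_\lambda(q)$. These count the homomorphisms and the isomorphisms between nilpotent $\FF_q[T]$-modules of types $\lambda$ and $\mu$. Define
\[
\cK=\sum_{\lambda,\mu}t^{((\lambda'|\lambda')+(\mu'|\mu'))/2}\,k_\nu(\lambda,\mu)\,x^{|\lambda|}y^{|\mu|}P_\lambda\tilde P_\mu.
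\]

\begin{lemma}\label{l:kernel}
$\displaystyle\cK=\exp\sum_n\frac1n\bigl(\nu t^{n/2}(x^np_n+y^n\tilde p_n)+(1-t^n)u^np_n\tilde p_n\bigr)$.
\end{lemma}

\begin{proof}
For $\nu=0$ this is the Cauchy identity. For $\nu=1$, let $n(\lambda)=((\lambda'|\lambda')-|\lambda|)/2$. Warnaar's $A_2$ identity \cite{W1} states that
\[
\sum_{\lambda,\mu}t^{n(\lambda)+n(\mu)-(\lambda'|\mu')}P_\lambda\tilde P_\mu=\prod_i\frac1{(1-a_i)(1-\tilde a_i)}\prod_{i,j}\frac{1-a_i\tilde a_j}{1-t^{-1}a_i\tilde a_j}.
\]
Multiply the $a_i$ by $t^{1/2}x$ and the $\tilde a_i$ by $t^{1/2}y$.
\end{proof}

For $\sigma\in\{+,-,\circ\}$, let $\rho_\sigma$ be the linear functional with
\[
\rho_\sigma(P_\lambda)=t^{-(\lambda'|\lambda')/2}w_\sigma(\lambda).
\]
Define $r^\sigma_n$ by
\[
r^\pm_{2n-1}=0,\qquad r^\pm_{2n}=\frac{\pm1}{1+t^n},\qquad r^\circ_n=r^+_n+\delta_n,\quad\text{where }\delta_n=(-1)^{n-1}q^{n/2}.
\]

\begin{lemma}\label{l:gauss}
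Write $r_n=r_n^\sigma$ and $\tilde r_n=r_n^{\ts}$. As formal series in $u$ and the $\xi_n,\tilde\xi_n$,
\[
(\rho_\sigma\otimes\rho_{\ts})\exp\sum_n\frac{1-t^n}{n}(\xi_np_n+\tilde\xi_n\tilde p_n+u^np_n\tilde p_n)
=(U;U)^{-1/2}\exp\sum_n\frac{(1-t^n)\Gamma_n}{n(1-U^n)},
\]
where
\begin{align*}
\Gamma_n={}&\tfrac12(\xi_n^2+\tilde\xi_n^2)+u^n\xi_n\tilde\xi_n+\xi_n(r_n+u^n\tilde r_n)+\tilde\xi_n(\tilde r_n+u^nr_n)\\
&+\tfrac12U^n(r_n^2+\tilde r_n^2)+u^nr_n\tilde r_n.
\end{align*}
\end{lemma}

\begin{proof}
Let $H_m(z)=\sum_j\genfrac[]{0pt}{}{m}{j}_tz^j$. By \cite[Theorem 1.1]{W2},
\[
\sum_\lambda\alpha^{o(\lambda)}\prod_{i\text{ odd}}H_{m_i}(\beta/\alpha)\prod_{i\text{ even}}H_{m_i}(\alpha\beta)\,P_\lambda
=\prod_i\frac{(1+\alpha a_i)(1+\beta a_i)}{1-a_i^2}\prod_{i<j}\frac{1-ta_ia_j}{1-a_ia_j}.
\]
Let $\Omega_+,\Omega_-,\Omega_\circ$ be this series for $(\alpha,\beta)=(t^{1/2},-t^{1/2})$, $(1,-1)$ and $(t^{-1/2},-t^{1/2})$ respectively. We have $H_m(-t)=(t;t)_m/(t^2;t^2)_{\lfloor m/2\rfloor}$. The value $H_m(-1)$ is the same for $m$ even, and is $0$ for $m$ odd \cite[\S1]{W2}. So the left side shows that $\rho_\sigma(f)=\langle f,\Omega_\sigma\rangle$. Taking the logarithm of the right side gives
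\[
\Omega_\sigma=\exp\sum_n\frac{1-t^n}{n}\bigl(\tfrac12p_n^2+r_n^\sigma p_n\bigr).
\]
By \eqref{e:repr}, when $0<t<1$ the functional $\rho_\sigma$ is the expectation for which the $p_n$ are independent normal variables with mean $r^\sigma_n$ and variance $n/(1-t^n)$. The formula is now a product of two dimensional Gaussian integrals, the $n$th of which has determinant $1-U^n$. Its Taylor coefficients are rational in $t^{1/2}$, so it holds identically.
\end{proof}

Let $\CT$ denote the constant term in $z$, or later in $z_1,z_2$. Put
\[
\cE(z)=\exp\Bigl(-\sum_n\frac{1-t^n}{n}q^{n/2}z^np_n\Bigr),\qquad
\eta f=\CT\Bigl(\cE(z)\,f|_{p_n\mapsto p_n-q^{n/2}z^{-n}}\Bigr).
\]
This is a standard form of a Macdonald operator.

\begin{lemma}\label{l:eta}
$\eta P_\lambda=q^{l(\lambda)}P_\lambda$.
\end{lemma}

\begin{proof}
Use $m\ge|\lambda|$ variables and replace $z$ by $q^{1/2}z$. Then $\cE$ becomes $\prod_i(1-qza_i)/(1-za_i)$, and partial fractions give
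\[
\eta f=q^mf+(1-q)q^{m-1}\sum_i\prod_{j\ne i}\frac{ta_i-a_j}{a_i-a_j}\,f|_{a_i=0}.
\]
The sum is the first Macdonald operator in the Hall--Littlewood case. It multiplies $P_\lambda$ by $(1-t^{m-l(\lambda)})/(1-t)$; see \cite[VI.3, VI.4]{Mac}.
\end{proof}

We also need three constant terms. Put
\[
\phi(v;Z)=\Exp\Bigl[(q-1)\frac{v+Z/v}{1-Z}\Bigr]=\frac{(v,Z/v;Z)}{(qv,qZ/v;Z)}=\sum_{j\in\mathbb Z}\phi_j(Z)v^j.
\]

\begin{lemma}\label{l:AW}
With $Z=s^2$,
\[
\sum_j\phi_j(Z)s^{j^2}=J(s),\qquad\sum_j\phi_j(Z)Z^{j(j+1)/2}=I(Z),\qquad\phi_0(Z)=L(Z).
\]
\end{lemma}

\begin{proof}
All of these are power series in $s$ whose coefficients are polynomials in $q$. So we may assume that $0<q<1$ and $|s|<1$. Constant terms in $v$ are then averages over the unit circle. In this proof all products have base $Z$, and $(av^\pm)$ means $(av,a/v)$.

By the Jacobi triple product, the three left sides are the averages of
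\[
(Z)\,\phi(v)\,(-sv^\pm),\qquad (Z)\,\phi(v)\,(-v,-Z/v),\qquad\phi(v).
\]
We symmetrize under $v\mapsto1/v$, using
\begin{align*}
\frac{1-v}{1-qv}+\frac{1-v^{-1}}{1-q/v}&=\frac{(1+q)(1-v)(1-v^{-1})}{(1-qv)(1-q/v)},\\
\frac{1-v^2}{1-qv}+\frac{1-v^{-2}}{1-q/v}&=\frac{(1-v^2)(1-v^{-2})}{(1-qv)(1-q/v)}.
\end{align*}
Let $\mathcal A(e_1,e_2,e_3,e_4)$ be half the average of $(v^2,v^{-2})/\prod_i(e_iv^\pm)$. Since $(v^2)=(v,-v,sv,-sv)$, the three averages are
\[
(1+q)(Z)\,\mathcal A(q,-1,s,0),\qquad(Z)\,\mathcal A(q,s,-s,0),\qquad(1+q)\,\mathcal A(q,-1,s,-s).
\]
The Askey--Wilson integral \cite[Theorem 2.1]{AW} says that for $|e_i|<1$,
\[
\mathcal A=\frac{(e_1e_2e_3e_4)}{(Z)\prod_{i<j}(e_ie_j)}.
\]
This extends to $e_2=-1$ by dominated convergence. Now substitute, and use $(s,-s,-Z)=1$ and $(qs,-qs,qZ,-qZ)=(q^2Z)$.
\end{proof}

\section{Sums over Pairs of Partitions}\label{s:sums}

For $\sigma,\ts\in\{+,-,\circ\}$ and integers $a,b\ge0$, put
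\[
\Phi^{a,b}_{\sigma\ts}=\sum_{\lambda,\mu}w_\sigma(\lambda)w_{\ts}(\mu)\,q^{a\,l(\lambda)+b\,l(\mu)}\,k_\nu(\lambda,\mu)\,x^{|\lambda|}y^{|\mu|}.
\]
We drop the superscript when $a=b=0$. By Lemma \ref{l:eta},
\begin{equation}\label{e:Phi}
\Phi^{a,b}_{\sigma\ts}=(\rho_\sigma\otimes\rho_{\ts})(\eta^a\tilde\eta^b\cK).
\end{equation}
For $\sigma,\ts=\pm1$, define
\[
\kappa_+=\frac{\nu(X+Y+2U)+(q-1)U}{(q-1)(1-U)},\qquad
\kappa_-=\frac{\nu(\sigma X+\ts Y)+(q-1)\sigma\ts U}{(q+1)(1-\sigma\ts U)}.
\]

\begin{propo}\label{p:zero}
If $\sigma,\ts=\pm1$, then $\Phi_{\sigma\ts}=\Exp[(\kappa_++\kappa_-)/2]$. Moreover,
\begin{gather*}
\Phi_{\circ+}=\theta(x)^\nu\,\Phi_{++},\qquad\Phi_{\circ-}=\theta(x)^\nu E(U)\,\Phi_{+-},\\
\Phi_{\circ\circ}=\theta(x)^\nu\theta(y)^\nu E(u)\,\Phi_{++}.
\end{gather*}
\end{propo}

\begin{proof}
By Lemma \ref{l:kernel}, we can apply Lemma \ref{l:gauss} with
\begin{equation}\label{e:xi}
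\xi_n=\frac{\nu t^{n/2}x^n}{1-t^n},\qquad\tilde\xi_n=\frac{\nu t^{n/2}y^n}{1-t^n}.
\end{equation}
Let $\sigma,\ts=\pm1$. The factor $(U;U)^{-1/2}$ and the terms of $\Gamma_n$ that do not involve $r_n,\tilde r_n$ give $\Exp[\kappa_+/2]$. The other terms vanish for $n$ odd. For $n=2j$, their contribution to the logarithm is
\[
\frac1{2j}\cdot\frac{\bigl(\nu(\sigma X^j+\ts Y^j)+(q^j-1)\sigma\ts U^j\bigr)(1+\sigma\ts U^j)}{(q^j+1)(1-U^{2j})}=\frac{(\kappa_-)_{[j]}}{2j}.
\]
This proves the first formula.

Changing $\sigma$ from $+$ to $\circ$ adds to $\Gamma_n$ the quantity
\[
\delta_n(\xi_n+u^n\tilde\xi_n)+U^n\delta_nr_n^++\tfrac12U^n\delta_n^2+u^n\delta_n\tilde r_n.
\]
Since $uy=U/x$, the first term gives the factor $\theta(x)^\nu$. For $\ts=\pm1$ the other three give
\[
\Exp\Bigl[\frac{q-1}2\Bigl(-\frac{U^2}{1-U^2}+\frac U{1-U}-\frac{\ts U}{1-U^2}\Bigr)\Bigr],
\]
which is $1$ if $\ts=1$ and $E(U)$ if $\ts=-1$. If we change both signs, there is one further term $u^n\delta_n^2$. It gives $\Exp[(q-1)u/(1-U)]=E(u)$.
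\end{proof}

The next result is the heart of the computation in characteristic $2$.

\begin{propo}\label{p:framed}
The ratio $\Phi^{a,b}_{\sigma\ts}/\Phi_{\sigma\ts}$ takes the following values. (The two blank entries are not needed.)
\[
\begin{array}{cc|c|c}
(a,b)&\sigma\ts&\nu=1&\nu=0\\ \hline
(1,0)&++&R(x)&C(U)\\
(1,0)&+-&R(x)I(U^2)&C(U)L(U^2)\\
(1,0)&-+&R(x)J(U)&\\
(1,1)&++&R(x)R(y)I(U)^2&C(U)^2L(U)^2\\
(2,0)&++&R_2&
\end{array}
\]
\end{propo}

\begin{proof}
We first write the ratios as constant terms. Put $\mathcal F(z)=\cE(z)\tilde\cE(u/z)$. Lemma \ref{l:kernel} gives
\[
\eta\cK=\CT\,(1-x/z)^\nu\mathcal F(z)\cK,\qquad\tilde\eta\cK=\CT\,(1-z/x)^\nu\mathcal F(z)\cK.
\]
In the second formula we have replaced $z$ by $u/z$. Call the variable in either formula $z_1$, and apply $\eta$ again with the variable $z_2$. The shift of the $p_n$ multiplies $\cE(z_1)$ by $\Exp[(q-1)z_1/z_2]$. Hence
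\[
\eta^2\cK=\CT\,\Exp[(q-1)z_1/z_2]\prod_{i=1}^2(1-x/z_i)^\nu\mathcal F(z_i)\cdot\cK.
\]
The same formula holds for $\eta\tilde\eta\cK$, with an extra factor $(-z_1/x)^\nu$. Apart from that monomial, these expressions are power series in $z_1/z_2$, $z_2$, $x/z_1$ and $y$. Each $p_n$ or $\tilde p_n$ comes with a monomial of degree at least $n$ in these four quantities. So we may apply $\rho_\sigma\otimes\rho_{\ts}$ term by term, before taking the constant term.

In Lemma \ref{l:gauss}, a factor $\mathcal F(z)$ adds $-q^{n/2}z^n$ and $-q^{n/2}(u/z)^n$ to the values $\xi_n$ and $\tilde\xi_n$ in \eqref{e:xi}. This produces three kinds of new terms in $\Gamma_n$.

First, the products of the increments with \eqref{e:xi} give
\[
\Exp\Bigl[-\nu\,\frac{xz+U/(xz)+Ux/z+Uz/x}{1-U}\Bigr].
\]
Together with $(1-x/z)^\nu$ this is $\Theta(z)^\nu$, where
\[
\Theta(z)=(xz,\,U/(xz),\,x/z,\,Uz/x;U).
\]

Second, the terms quadratic in the increments for a single $z$, and the products of these increments with $r_n,\tilde r_n$, give
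\[
\Exp\Bigl[\frac{q-1}2\Bigl(\frac{z^2+Uz^{-2}+2U}{1-U}-\frac{\sigma z^2+\ts Uz^{-2}}{1-\sigma\ts U}\Bigr)\Bigr]=C(U)\,\chi_{\sigma\ts}(z),
\]
where $\chi_{++}=1$, $\chi_{+-}=\phi(Uz^2;U^2)$ and $\chi_{-+}=\phi(z^2;U^2)$.

Third, the cross terms between $z_1$ and $z_2$ give
\[
\Exp\Bigl[(q-1)\frac{z_1z_2+U/(z_1z_2)+Uz_1/z_2+Uz_2/z_1}{1-U}\Bigr].
\]
Together with $\Exp[(q-1)z_1/z_2]$ this is $\Delta=\phi(z_1z_2;U)\,\phi(z_1/z_2;U)$.

So by \eqref{e:Phi},
\begin{align*}
\Phi^{1,0}_{\sigma\ts}/\Phi_{\sigma\ts}&=C(U)\,\CT\,\Theta(z)^\nu\chi_{\sigma\ts}(z),\\
\Phi^{2,0}_{++}/\Phi_{++}&=C(U)^2\,\CT\,\Theta(z_1)^\nu\Theta(z_2)^\nu\Delta,\\
\Phi^{1,1}_{++}/\Phi_{++}&=C(U)^2\,\CT\,(-z_1/x)^\nu\Theta(z_1)^\nu\Theta(z_2)^\nu\Delta.
\end{align*}
Note that $\Delta=\sum_{i,j}\phi_i(U)\phi_j(U)z_1^{i+j}z_2^{i-j}$. The entries for $\nu=0$ now follow from $\phi_0=L$.

Let $\nu=1$. The triple product gives
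\begin{gather*}
\Theta(z)=(U;U)^{-2}\sum_{i,j}(-x)^{i+j}z^{i-j}U^{\binom i2+\binom j2},\\
R(x)=C(U)\,(U;U)^{-2}\sum_jX^jU^{j^2-j}.
\end{gather*}
Collecting the terms with $i-j=n$, we find that
\begin{equation}\label{e:theta}
C(U)\Theta(z)=R(x)\sum_{n\text{ even}}U^{n^2/4}z^n-xR(y)\sum_{n\text{ odd}}U^{(n^2-1)/4}z^n.
\end{equation}
So the first three ratios are
\[
R(x),\qquad R(x)\sum_j\phi_j(U^2)U^{j^2+j},\qquad R(x)\sum_j\phi_j(U^2)U^{j^2}.
\]
For $(a,b)=(1,1)$, the $(i,j)$ term of $\Delta$ pairs with the terms $n=-(i+j+1)$ and $n=j-i$ of the two copies of \eqref{e:theta}. These have opposite parity, and the ratio is
\[
R(x)R(y)\sum_{i,j}\phi_i(U)\phi_j(U)\,U^{(i^2+i+j^2+j)/2}.
\]
For $(a,b)=(2,0)$ it pairs with $n=-(i+j)$ and $n=j-i$, and the ratio is
\[
R(x)^2\sum_{i+j\text{ even}}\phi_i(U)\phi_j(U)u^{i^2+j^2}+\frac xy\,R(y)^2\sum_{i+j\text{ odd}}\phi_i(U)\phi_j(U)u^{i^2+j^2}.
\]
Lemma \ref{l:AW} evaluates all of these sums, the last two by taking $s=\pm u$.
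\end{proof}

\section{Orbits}\label{s:orbits}

We return to a prime power $q$. Let $e=\gcd(2,q-1)$, which is the number of distinct polynomials $T\pm1$. Fix two families from $\sS,\sO,\sD$, with signs $\sigma,\ts$.

The fixed points of $(g,h)$ on $\Hom(V,W)$ are the homomorphisms between the $\FF_q[T]$-modules defined by $g$ and $h$. Their number, and the number of invertible ones, is a product over the primary components. By Burnside's Lemma and Lemma \ref{l:cycle}, the series $N$ (for $\nu=1$) and $N^{\inv}$ (for $\nu=0$) are therefore products of local factors. There is one factor for each set $\{f,f^*\}$. The factors at $T\pm1$ are sums $\Phi$ from Section \ref{s:sums}.

\begin{lemma}\label{l:reg}
The product of the local factors with $f\ne T\pm1$ is
\[
\Exp\Bigl[\frac{q-1-e}{2}\,\kappa_++\frac{q+1-e}{2}\,\kappa_-\Bigr].
\]
\end{lemma}

\begin{proof}
We claim that the logarithm of the local factor is
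\begin{align*}
&\sum_n\frac{(\kappa_+)_{[dn]}}{n}&&\text{for a pair $f\ne f^*$ of degree $d$,}\\
&\sum_{n\text{ even}}\frac{(\kappa_+)_{[dn]}}{n}+\sum_{n\text{ odd}}\frac{(\kappa_-)_{[dn]}}{n}&&\text{for $f=f^*$ of degree $2d$.}
\end{align*}

Suppose first that $\nu=1$. The two factors are $K(q^d;X^d,Y^d)$ and $K(-q^d;-\sigma X^d,-\ts Y^d)$, where
\[
K(q;X,Y)=\sum_{\lambda,\mu}\frac{q^{2(\lambda'|\mu')}X^{|\lambda|}Y^{|\mu|}}{c_\lambda(q)c_\mu(q)}.
\]
Let $\lambda\cup\lambda$ be $\lambda$ with every multiplicity doubled. Then $w_-(\lambda\cup\lambda)=1/c_\lambda(q^2)$, and so $K(q^2;X,Y)=\Phi_{--}$. By Proposition \ref{p:zero},
\[
K(q^2;X,Y)=\Exp\Bigl[\frac{X+Y+(q^2+1)U}{(q^2-1)(1-U)}\Bigr].
\]
This holds with $q$ an indeterminate, so $K(q;X,Y)=\Exp[\kappa_+]$. The substitution $(q,X,Y)\mapsto(-q,-\sigma X,-\ts Y)$ takes $\kappa_+$ to $\kappa_-$, and the claim follows.

Now let $\nu=0$. The first factor is $\sum_\lambda U^{d|\lambda|}=1/(U^d;U^d)$. With $\tau=-q^{-d}$, the second is
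\[
\sum_\lambda\frac{b_\lambda(\tau^2)}{b_\lambda(\tau)^2}(\sigma\ts U^d)^{|\lambda|}=\prod_{i\ge1}\sum_{m\ge0}\frac{(-\tau;\tau)_m}{(\tau;\tau)_m}(\sigma\ts U^d)^{im}.
\]
By the $q$-binomial theorem its logarithm is
\[
\sum_n\frac1n\cdot\frac{1-(-\tau)^n}{1-\tau^n}\cdot\frac{(\sigma\ts U^d)^n}{1-(\sigma\ts U^d)^n},
\]
as claimed.

Sum the claim over all $\{f,f^*\}$, noting that each such set has $2d$ roots. The coefficient of $(\kappa_+)_{[m]}/m$ is half the number of elements of $\FF_{q^m}^\times$ other than $\pm1$, namely $(q^m-1-e)/2$. The coefficient of $(\kappa_-)_{[m]}/m$ is half the number of $\zeta\ne\pm1$ with $\zeta^{q^m+1}=1$, namely $(q^m+1-e)/2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:odd}, \ref{t:even} and \ref{t:inv}]
By Proposition \ref{p:zero}, the product in Lemma \ref{l:reg} multiplied by $(\Phi_{\sigma\ts})^e$ is
\begin{equation}\label{e:base}
\Exp\Bigl[\frac{q-1}2\,\kappa_++\frac{q+1}2\,\kappa_-\Bigr].
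\end{equation}
For $\nu=1$ the expression in brackets is
\[
\frac{X+Y+qU}{1-U},\qquad\frac{X+YU+U+qU^2}{1-U^2},\qquad\frac{qU}{1-U}
\]
for the signs $++$, $+-$ and $--$. So \eqref{e:base} equals $F_{\sigma\ts}$. For $\nu=0$ it equals $C(U)$ if $\sigma=\ts$, and $C(U^2)$ otherwise.

For the families $\sS$ and $\sD$, the factors at $T\pm1$ are exactly $\Phi_{\sigma\ts}$. This gives the formulas that hold for all $q$. If $q$ is odd, the factors at $T\pm1$ for $\sO\sS$, $\sO\sD$ and $\sO\sO$ are $\Phi_{\circ+}$, $\Phi_{\circ-}$ and $\Phi_{\circ\circ}$. So \eqref{e:base} is multiplied by the square of the corresponding ratio in Proposition \ref{p:zero}.

Let $q$ be even. By Lemma \ref{l:cycle}, the family $\sO$ differs from $\sS$ by a factor $q^{l}$ on its own partition at $T-1$. By Lemma \ref{l:B}, the family $\sB$ differs from $\sS$ by a factor $q^l$ on the partition of the other space, with one more factor $q$ if both families are $\sB$. So the factor at $T-1$ is as follows.
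\[
\begin{array}{c|c|c|c|c|c}
\sO\sS,\ \sS\sB&\sO\sD&\sD\sB&\sO\sO&\sB\sB&\sO\sB\\ \hline
\rule{0pt}{13pt}\Phi^{1,0}_{++}&\Phi^{1,0}_{+-}&\Phi^{1,0}_{-+}&\Phi^{1,1}_{++}&q\Phi^{1,1}_{++}&\Phi^{2,0}_{++}
\end{array}
\]
Multiplying \eqref{e:base} by the ratios in Proposition \ref{p:framed} gives the remaining formulas.

It remains to show that $N=N^{\inv}N^{\nil}$. The maps $A^*A$ and $AA^*$ are self-adjoint up to sign. So their Fitting decompositions $V=V_1\perp V_0$ and $W=W_1\perp W_0$ are orthogonal, and they split $A$ canonically into an invertible map $V_1\to W_1$ and a nilpotent map $V_0\to W_0$. Thus an isomorphism class of triples $(V,W,A)$ is the same as a pair of classes, one invertible and one nilpotent.

The type is multiplicative on spaces of even dimension. So we need only consider a space in $\sD$, say $W$, with $W_1$ and $W_0$ of odd dimension. Then $q$ is odd. Multiplying the form on $W_0$ by a nonsquare permutes the nilpotent classes and changes the type of $W$. Hence these terms cancel.
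\end{proof}

\begin{proof}[Proof of Corollary \ref{c:nil}]
The relevant series in (1) are those of Theorem \ref{t:odd}, together with $N_{\sO\sS}$ for $q$ even. In each case the factors involving $q$ cancel in $N/N^{\inv}$, and $N^{\inv}$ becomes $1$ at $q=1$. This proves (1).

For (2), let $A=v\otimes w$ have rank one. Then $A^*A=0$, because $(w,w)=0$. The scalar $Q(v)Q(w)$ depends only on the orbit of $A$. It takes every nonzero value, since every element of $\FF_q$ is a square. Together with $A=0$, this gives at least $q$ orbits.
\end{proof}

\section{Invariants in Characteristic 2}\label{s:inv}

In this section $q$ is even, and $V$ and $W$ have nondegenerate alternating forms. Each of them may also carry a quadratic form $Q$ polarizing to its bilinear form. We allow a finite list of marked vectors $e_j\in V\cup W$. Let $G$ be the subgroup of $\Sp(V)\times\Sp(W)$ that preserves the quadratic forms and fixes the marked vectors.

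This includes spaces of odd dimension. Such a space is $e^\perp$ for a nonsingular vector $e$ in a quadratic space of even dimension. By Witt's theorem, the stabilizer of $e$ induces all of $G(e^\perp)$. So we can mark $e$ and work in the larger tensor product.

Grade $M=V\perp W$ by $\mathbb Z/2$, and grade $\FF_q[T]$ by parity. The operator $T=T_A=A\oplus A^*$ is odd and self-adjoint. Let $v\in M$ and $h=\sum h_nT^n$ be homogeneous. Then
\begin{equation}\label{e:rules}
(h(T)v,v)=0,\qquad Q(h(T)v)=\sum_nh_n^2\,Q(T^nv),
\end{equation}
the second whenever it is defined. Indeed, $(T^nv,v)$ vanishes for odd $n$ by the grading, and for even $n$ because the form is alternating.

Let $v_1,\dots,v_r$ be variables, each ranging over one of $V,W$. A \emph{test function} $\Psi$ is a formal linear combination of the symbols $(T^nv_i,v_j)$ with $i<j$, the symbols $(T^nv_i,e_j)$, and the symbols $Q(T^nv_i)$ when these are defined. We discard symbols that vanish by the grading. Fix a nontrivial additive character $\psi$ of $\FF_q$, and put
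\[
\gamma_A(\Psi)=\sum_{v_1,\dots,v_r}\psi\bigl(\Psi_A(v_1,\dots,v_r)\bigr).
\]
Isometric quadratic forms have equal Gauss sums, and the condition in Theorem \ref{t:class} is clearly necessary. So that theorem follows from the next one.

\begin{theorem}\label{t:gauss}
Two maps $A,A'\in\Hom(V,W)$ lie in the same $G$-orbit if and only if $\gamma_A(\Psi)=\gamma_{A'}(\Psi)$ for all test functions $\Psi$ in at most two variables.
\end{theorem}

\begin{proof}
The condition is clearly necessary, so assume that it holds. We first show that it holds for any number of variables.

Attach to $\Psi$ a symmetric matrix $S=(s_{ij})$ over $\FF_q[T]$, as follows. For $i<j$, the terms involving both $v_i$ and $v_j$ add up to $(s_{ij}(T)v_i,v_j)$. If the $Q$-terms in $v_i$ are $\sum\alpha_nQ(T^nv_i)$, then $s_{ii}=\sum\alpha_nT^{2n}$. Consider a substitution $v_i\mapsto\sum_jh_{ij}(T)v_j$ that respects the grading, and let $H=(h_{ij})$. By \eqref{e:rules} it turns $\Psi$ into another test function, independent of $A$, whose matrix is $H^\top SH$.

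Choose a monic $f\in\FF_q[T^2]$ that annihilates $T_A$ and $T_{A'}$. Let $\varepsilon_1,\dots,\varepsilon_s\in\FF_q[T^2]$ represent the primitive idempotents of $\FF_q[T^2]/(f)$. For either map, $M$ is the orthogonal sum of the $T$-invariant graded subspaces $\varepsilon_iM$. So $\Psi=\sum_i\Psi\circ\varepsilon_i$ as functions. If $\mathcal V$ is the domain of $\Psi$, it follows that
\[
\prod_i\gamma(\Psi\circ\varepsilon_i)=|\mathcal V|^{s-1}\gamma(\Psi).
\]
Hence we may assume that, modulo $f$, the entries of $S$ lie in a single factor $\mathcal R=\FF_q[T]/(\pi^m)$ of $\FF_q[T]/(f)$, where $\pi$ is irreducible in $\FF_q[T^2]$.

Every homogeneous element of $\mathcal R$ is a homogeneous unit times a power of $T$ (if $\pi=T^2$) or of $\pi$ (otherwise). So, if $S\ne0$ modulo $f$, some entry divides all the others, with homogeneous quotients. Suppose that a diagonal entry does, say $s_{11}$. Then a graded substitution $v_1\mapsto v_1+\sum_{j>1}h_jv_j$ clears the rest of the first row and column. Otherwise we may assume that the leading $2\times2$ block is
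\[
s_{12}\begin{pmatrix}a&1\\1&b\end{pmatrix},
\]
where $s_{12}$ divides every entry and $a,b$ are nilpotent. Since $1+ab$ is a unit, adding multiples of the $v_j$ with $j>2$ to $v_1$ and $v_2$ clears the rest of the first two rows and columns.

These substitutions are bijections of $\mathcal V$, both for $A$ and for $A'$. By induction we can make $S$ block diagonal modulo $f$, with blocks of size at most $2$. As a function, $\Psi$ is then a sum of test functions in disjoint sets of at most two variables. Its Gauss sum is the product of theirs, and so $\gamma_A(\Psi)=\gamma_{A'}(\Psi)$.

Now let $b_1,\dots,b_r$ be a homogeneous basis of $M$, and let $v_i$ range over the summand containing $b_i$. Consider the finite list of functions
\[
(v_i,v_j),\qquad(Tv_i,v_j),\qquad Q(v_i),\qquad(v_i,e_j).
\]
By Fourier inversion, their joint distribution is the same for $A$ and $A'$. So there is a tuple $b_1',\dots,b_r'$ at which they take, for $A'$, the values that they take at $b_1,\dots,b_r$ for $A$. The linear map $g\colon b_i\mapsto b_i'$ preserves the grading and the bilinear form, and hence is invertible. It also preserves $Q$. By nondegeneracy, $T_{A'}g=gT_A$ and $ge_j=e_j$. Thus $g\in G$ carries $A$ to $A'$.
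\end{proof}

By \eqref{e:rules}, only the exponents $n<\deg f$ are needed, so the test is finite.

\section{Further Remarks}

The formulas show that $n(V,W)$ is a polynomial in $q$ once the dimensions, the types and the parity of $q$ are fixed. Let $q$ be even and let $V,W$ be quadratic of dimension $2m>0$. In $N_{\sO\sO}$, $N_{\sO\sD}$ and $N_{\sD\sD}$, the only factor that can contribute $q^{2m}$ to the coefficient of $U^m$ is the factor $(1-q^2U)^{-2}$ of $I(U)^2$. Hence
\[
n(V,W)=\frac{m+1}{4}\,q^{2m}+O_m(q^{2m-1}).
\]

Here are some small cases, for $q$ even. In dimension $2$, the numbers of orbits for the types $++$, $+-$ and $--$ are
\[
\frac{q^2+3q+4}{2},\qquad\frac{q^2+q+2}{2},\qquad\frac{q^2+q}{2}.
\]
In dimension $4$ over $\FF_2$ they are $61$, $47$ and $39$, of which $11$, $7$ and $6$ are invertible. These agree with a direct use of Burnside's Lemma for $O_4^+(2)=S_3\wr S_2$ and $O_4^-(2)=S_5$. In dimension $3$ over $\FF_2$ we get $36$, which is the number of $3\times3$ binary matrices up to row and column permutations.

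Finally, the most literal analog of the singular value decomposition uses the groups $\{g\in\GL_n(q):g^\top g=1\}$. For $q$ odd these are orthogonal groups as above. For $q$ even they are not, but their orbits are also counted by our formulas. Let $\mathbf 1$ be the vector with all entries $1$. Since $v\cdot v=(v\cdot\mathbf 1)^2$, the group fixes $\mathbf 1$.

If $n$ is odd, the group is $\Sp(\mathbf 1^\perp)$ acting on $\mathbf 1^\perp\oplus\FF_q\mathbf 1$. By Lemma \ref{l:B}, the counts are those for $\sB$. If $n>0$ is even, the group is the stabilizer of $\mathbf 1$ in the symplectic group of the nondegenerate alternating form $v\cdot w+(v\cdot\mathbf 1)(w\cdot\mathbf 1)$. The permutation character of $\Sp_n(q)$ on nonzero vectors is $q^{l(\lambda_{T-1})}-1$. By Lemma \ref{l:cycle}, the counts are therefore those for $\sO-\sS$. For example, if $m$ and $n$ are positive and even, then the number of orbits on $m\times n$ matrices is the coefficient of $x^my^n$ in
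\[
F_{++}\cdot\bigl(R(x)R(y)I(U)^2-R(x)-R(y)+1\bigr).
\]

\begin{thebibliography}{MSSZ}

\bibitem[AW]{AW} R. Askey and J. Wilson, Some basic hypergeometric orthogonal polynomials that generalize Jacobi polynomials, Mem. Amer. Math. Soc. 54 (1985), no. 319.

\bibitem[BBNV]{BBNV} D. Betea, J. Bouttier, P. Nejjar and M. Vuleti\'c, The free boundary Schur process and applications I, Ann. Henri Poincar\'e 19 (2018), 3663--3742.

\bibitem[BC]{BC} A. Borodin and I. Corwin, Macdonald processes, Probab. Theory Related Fields 158 (2014), 225--400.

\bibitem[DM]{DM} F. Deloup and G. Massuyeau, Quadratic functions on torsion groups, J. Pure Appl. Algebra 198 (2005), 105--121.

\bibitem[Fu]{Fu} J. Fulman, Cycle indices for the finite classical groups, J. Group Theory 2 (1999), 251--289.

\bibitem[FG]{FG} J. Fulman and R. M. Guralnick, Conjugacy class properties of the extension of $\GL(n,q)$ generated by the inverse transpose involution, J. Algebra 275 (2004), 356--396.

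\bibitem[FGS]{FGS} J. Fulman, R. M. Guralnick and R. Stong, Enumerating orbits of finite classical groups on their Lie algebras, arXiv:2611.22082.

\bibitem[FST]{FST} J. Fulman, J. Saxl and P. H. Tiep, Cycle indices for finite orthogonal groups of even characteristic, Trans. Amer. Math. Soc. 364 (2012), 2539--2566.

\bibitem[Gu]{Gu} R. M. Guralnick, On the singular value decomposition over finite fields and orbits of $GU\times GU$, arXiv:1805.06999.

\bibitem[GLT]{GLT} R. M. Guralnick, M. Larsen and P. H. Tiep, Character levels and character bounds. II, arXiv:1904.08070.

\bibitem[HW]{HW} J. He and M. Wheeler, Free boundary $q$-Whittaker and Hall--Littlewood processes, arXiv:2512.02267.

\bibitem[Hua]{Hua} J. Hua, Counting representations of quivers over finite fields, J. Algebra 226 (2000), 1011--1033.

\bibitem[KK]{KK} A. Kawauchi and S. Kojima, Algebraic classification of linking pairings on $3$-manifolds, Math. Ann. 253 (1980), 29--42.

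\bibitem[Mac]{Mac} I. G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Oxford University Press, 1995.

\bibitem[MSSZ]{MSSZ} J. Meleiro, V. V. Sergeichuk, T. Solovera and A. Zaidan, Classification of linear mappings between indefinite inner product spaces, arXiv:1706.05333.

\bibitem[OM]{OM} O. T. O'Meara, Local characterization of integral quadratic forms by Gauss sums, Amer. J. Math. 79 (1957), 687--709.

\bibitem[Se]{Se} V. V. Sergeichuk, Classification problems for systems of forms and linear mappings, Math. USSR-Izv. 31 (1988), 481--501.

\bibitem[TZ]{TZ} \'A. T\'oth and G. Z\'abr\'adi, Symmetric transformations of inner product spaces, arXiv:2612.05737.

\bibitem[Wa]{Wa} G. E. Wall, On the conjugacy classes in the unitary, symplectic and orthogonal groups, J. Austral. Math. Soc. 3 (1963), 1--62.

\bibitem[W1]{W1} S. O. Warnaar, Hall--Littlewood functions and the $A_2$ Rogers--Ramanujan identities, Adv. Math. 200 (2006), 403--434.

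\bibitem[W2]{W2} S. O. Warnaar, Rogers--Szeg\H{o} polynomials and Hall--Littlewood symmetric functions, J. Algebra 303 (2006), 810--830.

\end{thebibliography}

\end{document}
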